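\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\si}{\sigma}
\newcommand{\vare}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Gaussian versus Rademacher cotype for operators on $C(K)$:\\ the exact range and the best constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ and $Z$ be maximal symmetric sequence spaces. We show that gaussian cotype $X$ and Rademacher cotype $Z$ define the same nontrivial class of operators on $C(K)$-spaces if and only if
\begin{enumerate}
\item $\|a\|_Z$ is equivalent to $\|(a_k^*/\sqrt{1+\log k})_k\|_X$, and
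\item the lower Boyd index of $Z$ is larger than $2$.
\end{enumerate}
Junge had proved sufficiency when $X$ is $q$-convex for some $q>2$. For arbitrary $X$, $Z$ and any number of vectors we also determine, up to absolute factors, the best constants in both directions. As an application, the best constant in Maurey's theorem on Rademacher cotype $q$ has order $\sqrt{\log(1/(q-2))}$ as $q\downarrow2$.
\end{abstract}

\section*{Introduction}

For operators on $C(K)$, cotype $q>2$ is a summing property. To state the classical results put
\[
\si_k=(1+\log k)^{-1/2},\qquad \omega_r(x)=\sup_{t\in K}\Big(\sum_k|x_k(t)|^r\Big)^{1/r}.
\]

\begin{thm}[Maurey \cite{MAU}, Talagrand \cite{TA3}]
Let $2<q<\infty$ and $T:C(K)\to F$.
\begin{enumerate}
\item Rademacher cotype $q$, $(q,1)$-summability and $(q,2)$-summability of $T$ are equivalent.
\item $T$ has gaussian cotype $q$ if and only if $\|(\si_k\|Tx_k\|)_k\|_q\le c\,\omega_1(x)$ for all finite families with $\|Tx_k\|$ decreasing.
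\end{enumerate}
\end{thm}

Junge \cite{JU} replaced $\ell_q$ by a maximal symmetric sequence space $X$. Let $\pi^n_{X,r}(T)$, $rc^n_X(T)$ and $gc^n_X(T)$ be the suprema of $\|(\|Tx_k\|)_{k\le n}\|_X$ under the constraints
\[
\omega_r(x)\le1,\qquad \E\Big\|\sum_1^n\vare_kx_k\Big\|\le1,\qquad \E\Big\|\sum_1^n g_kx_k\Big\|\le1,
\]
respectively. Omitting $n$, or writing $n=\infty$, means taking the supremum over $n$. The operator has Rademacher (gaussian) cotype $X$ if $rc_X(T)$ (respectively $gc_X(T)$) is finite. Throughout, $Y$ is the space with norm
\[
\|a\|_Y=\|(\si_ka_k^*)_k\|_X .
\]

\begin{thm}[Junge \cite{JU}]\label{junge}
Let $X$ be $q$-convex for some $q>2$. For operators on $C(K)$, and uniformly in $n$, the norms $\pi^n_{X,1}$, $rc^n_X$, $\pi^n_{X,2}$ are equivalent, and so are $gc^n_X$ and $rc^n_Y$.
\end{thm}

The endpoint $X=\ell_2$ behaves differently. Jameson \cite{JA} showed that $\pi_2/\pi_{2,1}$ can have order $\sqrt{\log N}$ on $\ell_\infty^N$, and Talagrand \cite{TA2} found a $(2,1)$-summing operator without cotype $2$. The largest value of $gc_2/\pi_{2,1}$ on $\ell_\infty^N$ has order $\sqrt{\log\log N}$, see \cite{MS1,MST}. Talagrand \cite{TA4} proved that $rc_2$ is equivalent to $gc_2+\pi_{2,1}$ on $C(K)$. The theorem of Bednorz and Lata{\l}a \cite{BL} extends this to every $X$, while Wu \cite{WU} has recently shown that it fails on general domains. These results do not say when a gaussian cotype condition is a Rademacher cotype condition, and we know of no earlier weakening of the hypothesis of Theorem \ref{junge}.

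Our first result gives a necessary and sufficient condition. We write $p_Z$ for the lower Boyd index of $Z$, normalized by $p_{\ell_q}=q$.

\begin{thm}\label{main}
For maximal symmetric sequence spaces $X$, $Z$ the following are equivalent.
\begin{enumerate}
\item The norms $gc^n_X(T)$ and $rc^n_Z(T)$ are equivalent, uniformly in $n$ and in $T:C(K)\to F$.
\item An operator on a $C(K)$-space has gaussian cotype $X$ if and only if it has Rademacher cotype $Z$, and some nonzero operator has these properties.
\item $Z=Y$ with equivalent norms, and $p_Z>2$.
\end{enumerate}
\end{thm}

Thus convexity is not needed: the theorem applies to $X=\ell_{q,1}$, $q>2$, which is not $r$-convex for any $r>1$. On the other hand, gaussian cotype $2$ is not a Rademacher cotype condition for any $Z$, and Rademacher cotype $2$ is not a gaussian cotype condition for any $X$.

Behind Theorem \ref{main} is a comparison which needs no hypothesis on the spaces. Let $\D_n$ be the cone of nonnegative decreasing sequences supported in $[1,n]$. Let $\B^n_X$ consist of those $\beta\in\D_n$ which have norm at most one in the K\"othe dual $X^+$. Define
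\begin{gather*}
(Q\beta)_k=\Big(\frac1k\sum_{j\ge k}\beta_j^2\Big)^{1/2},\qquad
H^n_X(b)=\sup_{\beta\in\B^n_X}\sum_kb_k(Q\beta)_k,\\
S^n_X(b)=\sup\Big\{\sum_tb_t\|\beta1_{G_t}\|_2:\ \beta\in\B^n_X,\ G_1,G_2,\dots\subset\mathbb N\text{ disjoint}\Big\}.
\end{gather*}

\begin{thm}\label{const}
Let $X$, $Z$ be maximal symmetric sequence spaces and $n\in\mathbb N$. Let $T$ range over all nonzero operators on $C(K)$-spaces and $a$ over $\D_n\setminus\{0\}$. Then, up to absolute constants,
\begin{align*}
\text{\rm(a)}\quad&\sup_T\frac{gc^n_X(T)}{rc^n_Z(T)}\sim\sup_a\frac{H^n_X(\si a)}{\|a\|_Z+H^n_Z(\si a)},\\
\text{\rm(b)}\quad&\sup_T\frac{rc^n_X(T)}{gc^n_Z(T)}\sim\sup_a\frac{\|a\|_X}{S^n_Z(\si a)},\\
\text{\rm(c)}\quad&\sup_T\frac{gc^n_X(T)}{\pi^n_{Z,1}(T)}\sim\sup_a\frac{H^n_X(\si a)}{\|a\|_Z},\\
\text{\rm(d)}\quad&\sup_T\frac{rc^n_X(T)}{\pi^n_{Z,1}(T)}\sim\sup_a\frac{\|a\|_X+H^n_X(\si a)}{\|a\|_Z},\\
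\text{\rm(e)}\quad&\sup_T\frac{\pi^n_{X,2}(T)}{\pi^n_{Z,1}(T)}\sim\sup_a\frac{H^n_X(a)}{\|a\|_Z}.
\end{align*}
\end{thm}

Corollary \ref{maurey} deduces the exact range of each equivalence in the generalized Maurey theorem. Corollary \ref{lq} evaluates the constants for $\ell_q$, uniformly in $q\ge2$ and $n$. In particular, the best constant in $rc_q\le C_q\pi_{q,1}$ has order $\sqrt{\log(1/(q-2))}$ near $q=2$. The estimate recorded in \cite{JU} has order $(q-2)^{-1/2}$.

The idea is that the worst operators are explicit: diagonal operators and summation operators on a binary tree. Section 2 uses random sampling to attach to an arbitrary operator a single sequence $a$, which carries its gaussian cotype constant and inherits all its upper bounds. Section 3 realizes every such sequence by a tree. Our starting point is the quotient formula of Pisier and Montgomery-Smith, see \cite{MS1} and \cite[Lemma 3.1]{JU}. The estimates for maxima of independent variables are in the tradition of \cite{KS,JS}. The use of partitions to compute sums of $Q\beta$ is a variant of an idea in \cite{MS2}.

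\section*{Preliminaries}

Scalars are real. The symbols $\lesssim$ and $\sim$ refer to absolute constants, whereas $M,M_1,\dots$ may depend on the spaces. Products and inequalities of sequences are taken coordinatewise, and $\ip ab=\sum_ka_kb_k$. We put $\D=\D_\infty=\bigcup_n\D_n$ and denote the dyadic blocks of integers by $A_i=[2^i,2^{i+1})$, $i\ge0$.

A sequence space is always a maximal symmetric Banach sequence space with $\|e_k\|=1$; see \cite{JU,LT}. Thus $\|a\|_X=\sup_{\beta\in\B_X^n}\ip a\beta$ for $a\in\D_n$. The dilation $d_m$ repeats each coordinate $m$ times. Its norm is submultiplicative in $m$, and $p_Z=\lim_m\log m/\log\|d_m\|_{Z\to Z}$. Hence $p_Z>2$ if and only if $\|d_m\|<\sqrt m$ for some $m$. In that case $\|d_m\|\le Mm^{1/r}$ for some $r>2$ and all $m$.

The letter $w$ stands for either $\mathbf 1=(1,1,\dots)$ or $\si$. We have $w_j\le2w_r$ for $r\le j^4$. The inequality $1+\log(xy)\le(1+\log x)(1+\log y)$ for $x,y\ge1$ gives $w_{2k}\ge w_k/2$ and
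\begin{equation}\label{weights}
\sum_{k\le s}w_kk^{-1/2}\lesssim w_s\sqrt s,\qquad d_m(\si a)\le\si_m^{-1}\,\si\, d_ma\quad(a\in\D).
\end{equation}

As usual, $(\vare_k)$ and $(g_k)$ are independent signs and independent standard gaussian variables. We use the following standard facts \cite{LET}. If $\|v_j\|_2\le\si_j$, then $\E\sup_j|\ip g{v_j}|\lesssim1$. Moreover $\E\max_t|\rho_tg_t|\gtrsim\sup_t\rho_t^*/\si_t$. The contraction principle gives, in every Banach space,
\begin{equation}\label{contr}
\E\Big\|\sum\si_kg_kx_k\Big\|\lesssim\E\Big\|\sum\vare_kx_k\Big\|\lesssim\E\Big\|\sum g_kx_k\Big\|.
\end{equation}

Two deep theorems are needed. Let $x_1,\dots,x_n\in\ell_\infty^N$.

\medskip\noindent
$(*)$ (Talagrand \cite{TA1}) \emph{If $\E\|\sum g_kx_k\|\le1$, there are $v_j\in\mathbb R^n$ with $\|v_j\|_2\lesssim\si_j$ whose closed absolutely convex hull contains $(x_k(t))_{k\le n}$ for every $t\le N$.}

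\medskip\noindent
$(**)$ (Bednorz and Lata{\l}a \cite{BL}) \emph{If $\E\|\sum\vare_kx_k\|\le1$, then $x_k=x_k'+x_k''$ with $\omega_1(x')\lesssim1$ and $\E\|\sum g_kx_k''\|\lesssim1$.}

\medskip
By partitions of unity, every finite family in $C(K)$ is a limit of families lying in subspaces isometric to spaces $\ell_\infty^N$. So $(**)$ and \eqref{contr} give, for every $X$ and every $T:C(K)\to F$,
\begin{equation}\label{bern}
rc^n_X(T)\sim\pi^n_{X,1}(T)+gc^n_X(T).
\end{equation}

\section{A Hardy operator on symmetric sequence spaces}

Note that $Q$ maps $\D_n$ into itself. We first estimate the partial sums of $Q\gamma$.

\begin{lemma}\label{partial}
Let $\gamma\in\D$ and $s\in\mathbb N$.
\begin{enumerate}
\item $\displaystyle\sum_{k\le s}w_k(Q\gamma)_k\lesssim\sum_{k\le s}w_k\gamma_k+sw_s(Q\gamma)_s$.
\item If $1\le t\le s$ and $G=\{t,t+s,t+2s,\dots\}$, then $\|\gamma1_G\|_2\ge\max\{\gamma_t,(Q\gamma)_s\}$.
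\end{enumerate}
\end{lemma}

\begin{proof}
For $k\le s$ we have $(Q\gamma)_k\le k^{-1/2}\|\gamma1_{[k,s]}\|_2+(s/k)^{1/2}(Q\gamma)_s$. The second term is handled by \eqref{weights}. The expression $\sum_{k\le s}w_kk^{-1/2}\|\gamma1_{[k,s]}\|_2$ is sublinear in $\gamma$, so it suffices to bound it for $\gamma=1_{[1,t]}$, $t\le s$. There it is $\lesssim tw_t\le\sum_{k\le t}w_k$, by \eqref{weights}. This proves 1.

For 2, observe that $\gamma_{t+ls}\ge\gamma_k$ whenever $(l+1)s\le k<(l+2)s$. Hence $\|\gamma1_G\|_2^2\ge s^{-1}\sum_{k\ge s}\gamma_k^2$.
\end{proof}

The next proposition is a discrete form of a known criterion for Hardy operators, compare \cite{MS3}. We include the short proof.

\begin{prop}\label{boyd}
Let $X$ be a sequence space.
\begin{enumerate}
\item $H_X(b)\le\sum_{l\ge0}2^{-l/2}\|d_{2^l}b\|_X$ for $b\in\D$.
\item An estimate $H_X(b)\le M\|b\|_X$ holds on $\D$ if and only if $p_X>2$.
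\end{enumerate}
\end{prop}

\begin{proof}
For $b,\beta\in\D$ we have
\begin{equation}\label{dil}
\sum_kb_k\beta_{mk}\le m^{-1}\ip{d_mb}\beta .
\end{equation}
Cutting $[k,\infty)$ at the points $2^lk$ gives $(Q\beta)_k\le\sum_l2^{l/2}\beta_{2^lk}$. This proves 1, and with it the sufficiency in 2.

Conversely, the estimate in 2 says that $\|Q\beta\|_{X^+}\le M\|\beta\|_{X^+}$ on $\D$. For $m\ge2$,
\[
(Q^2\beta)_s^2=\frac1s\sum_{i\ge s}\beta_i^2\sum_{j=s}^i\frac1j\ge\frac{\log m}{s}\sum_{i>ms}\beta_i^2 .
\]
Since $\beta$ and $Q^2\beta$ are decreasing, the Cauchy--Schwarz inequality yields
\[
\sum_{i\le m^4s}\beta_i\le m\sum_{i\le s}\beta_i+\frac{m^2}{\sqrt{\log m}}\sum_{i\le s}(Q^2\beta)_i .
\]
Every $b\in\D$ is a positive combination of sequences $1_{[1,s]}$. Therefore
\[
\ip{d_{m^4}b}\beta\le m\ip b\beta+m^2(\log m)^{-1/2}\ip b{Q^2\beta}.
\]
So $\|d_{m^4}\|\le m+M^2m^2(\log m)^{-1/2}$, which is less than $m^2$ for large $m$.
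\end{proof}

\section{Sampling formulas for summing properties}

Fix $T:C(K)\to F$. Let $\mathcal H$ be the set of all matrices
\[
h_j(k)=|\ip{y_k}{TRe_j}|\qquad(j\le N,\ k\in\mathbb N),
\]
where $N\in\mathbb N$, $R:\ell_\infty^N\to C(K)$ is a contraction and $y_k\in B_{F^*}$. This set is stable under selecting and repeating columns. For finitely supported nonnegative sequences put
\[
\Psi(\delta)=\sup_{\omega_1(x)\le1}\sum_k\delta_k\|Tx_k\|,\qquad
\Phi_w(\beta)=\sup_{h\in\mathcal H}\sum_jw_j\|\beta h_j\|_2 .
\]
Both are sublinear, monotone and invariant under permutations.

\begin{lemma}\label{matrix}
\begin{enumerate}
\item If $h\in\mathcal H$, then $\sum_jh_j(k)\le\|T\|$ and $\sum_j\max_k\delta_kh_j(k)\le\Psi(\delta)$.
\item $\Psi(w\gamma)\le\Phi_w(\gamma)$ and $\|T\|\,\|\gamma\|_2\le\Phi_w(\gamma)$.
\item With suprema over $\beta\in\B_X^n$,
\[
\pi^n_{X,1}(T)=\sup\Psi(\beta),\quad\pi^n_{X,2}(T)=\sup\Phi_{\mathbf 1}(\beta),\quad gc^n_X(T)\sim\sup\Phi_\si(\beta).
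\]
\end{enumerate}
\end{lemma}

\begin{proof}
1. The first inequality is clear. For the second, let $G_k$ be the set of rows whose maximum is first attained at $k$. Take $x_k=R(\sum_{j\in G_k}\pm e_j)$ with suitable signs; then $\omega_1(x)\le1$.

2. If $\omega_1(x)\le1$, take $Re_j=x_j$ and let $y_k$ norm $Tx_k$. For the second inequality take $N=1$ and all $y_k$ equal.

3. The first formula is duality. Next, consider families $x_k=R(\sum_jv_j(k)e_j)$ with $\|v_j\|_2\le w_j$. They satisfy
\[
\sum_k\beta_k\ip{y_k}{Tx_k}=\sum_j\sum_kv_j(k)\beta_k\ip{y_k}{TRe_j},
\]
so $\Phi_w(\beta)$ is the supremum of $\sum\beta_k\|Tx_k\|$ over such families. For $w=\mathbf 1$ they are dense among the families with $\omega_2(x)\le1$. For $w=\si$ they satisfy $\E\|\sum g_kx_k\|\lesssim1$. By $(*)$, a fixed multiple of them approximates every family with $\E\|\sum g_kx_k\|\le1$.
\end{proof}

The following two lemmas pass from maxima to Euclidean norms and back.

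\begin{lemma}\label{iid}
Let $I_1,\dots,I_L$ be disjoint finite intervals of $\mathbb N$ with union $I$. Let $(\zeta_r)_{r\in I}$ be independent, bounded, nonnegative variables which are identically distributed on each $I_\ell$. Suppose that $\gamma\in\D$ and
\[
0\le\delta_r\le r^{-1/2}\|\gamma1_{I_\ell\cap[r,\infty)}\|_2\qquad(r\in I_\ell).
\]
Then $\E\max_{r\in I}\delta_r\zeta_r\lesssim\E\|(\gamma_r\zeta_r)_{r\in I}\|_2$.
\end{lemma}

\begin{proof}
The seminorm $N(c)=\E\max_r|c_r|\zeta_r$ is monotone and invariant under permutations of each $I_\ell$. Take further independent variables $\xi_r$ with $\mathbb P(\xi_r\le t)=e^{-1/t^2}$, $t>0$. Their max-stability gives $\E\max_r|c_r|\xi_r=\sqrt\pi\,\|c\|_2$. Let $c$ be, on each $I_\ell$, the expectation of the decreasing rearrangement of $(\gamma_r\xi_r)_{r\in I_\ell}$. By Jensen's inequality,
\[
N(c)\le\E N(\gamma\xi)=\sqrt\pi\,\E\|(\gamma_r\zeta_r)_{r\in I}\|_2 .
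\]
Fix $\ell$ and shift $I_\ell$ so that it starts at $1$. Then $\gamma1_{I_\ell}$ becomes a sequence $\gamma'\in\D$, and the shifted $\delta1_{I_\ell}$ is at most $Q\gamma'$. Let $s\le|I_\ell|$ and let $G$ run through the residue classes modulo $s$. The sum of the $s$ largest terms of a sequence dominates the sum of its maxima over these classes. By Lemma \ref{partial}, the first $s$ entries of $c$ on $I_\ell$ therefore have sum at least
\[
\sqrt\pi\sum_G\|\gamma'1_G\|_2\gtrsim\sum_{k\le s}(Q\gamma')_k .
\]
So on each $I_\ell$ an absolute multiple of $c$ weakly majorizes $\delta$. The Hardy--Littlewood--P\'olya theorem gives $N(\delta)\lesssim N(c)$.
\end{proof}

Let $\beta\in\D$ with $\|\beta\|_2=1$. For $m\ge0$ let the \emph{generation} $J_m$ be the union of those blocks $A_i$ for which
\[
2^{-m-1}<\|\beta1_{[2^i,\infty)}\|_2\le2^{-m}.
\]
The generations are consecutive, possibly empty, intervals. Their union $J$ is finite and contains the support of $\beta$, and $1\in J_0$. For $r\in J_m$ put $m(r)=m$ and $\tau_r=2^{-m}r^{-1/2}$.

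\begin{lemma}\label{sample}
For every $h\in\mathcal H$ there are independent, finitely valued random indices $(\kappa_r)_{r\in J}$, identically distributed on each generation, such that
\[
\sum_jw_j\|\beta h_j\|_2\lesssim\|T\|+\sum_jw_j\,\E\max_{r\in J}\tau_rh_j(\kappa_r).
\]
\end{lemma}

\begin{proof}
Put $n_m=\max(J_0\cup\dots\cup J_m)$. Since $\|\beta1_{J_m}\|_2\le2^{-m}$, there is a probability $\nu_m$ on $[1,n_m]$ with
\[
\nu_m(k)\ge\frac1{2n_m}\quad(k\le n_m),\qquad\nu_m(k)\ge\frac{4^m\beta_k^2}2\quad(k\in J_m).
\]
Let $\kappa_{m,r}$, for $m\ge0$ and $r\ge1$, be independent with law $\nu_m$. Fix a row $f=h_j$. For $r\le n_m$ and $m$ up to the last nonempty generation, set $\eta_{m,r}=2^{-m}r^{-1/2}f(\kappa_{m,r})$. We claim that
\begin{equation}\label{row}
\|\beta f\|_2\le\sqrt8\,\lambda,\qquad\text{where }\lambda=2\,\E\max_{m,r}\eta_{m,r}+2\sum_m\E\eta_{m,1}.
\end{equation}
If $\lambda=0$, then $f$ vanishes on $J$. So we may assume $\lambda=1$. Then $\mathbb P(\max\eta>1)\le1/2$. Restricting to the disjoint events on which exactly one variable exceeds $1$, we get from independence that $\E\max\eta\ge\frac12\sum\E\eta_{m,r}1_{\{\eta_{m,r}>1\}}$. Hence
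\begin{equation}\label{one}
\sum_{m,r}\E\,\eta_{m,r}1_{\{\eta_{m,r}>1\text{ or }r=1\}}\le1 .
\end{equation}
For $k\in J_m$ put $y=2^{-m}f(k)$ and $z_k=\nu_m(k)^{1/2}y$. The $r\le n_m$ with $r<y^2$ or $r=1$ form an initial segment of length at least $\frac12\min\{y^2,n_m\}$. So the events $\kappa_{m,r}=k$ contribute to \eqref{one} at least
\[
2^{-1/2}\nu_m(k)\,y\min\{y,\sqrt{n_m}\}\ge\tfrac12\min\{z_k^2,z_k\}.
\]
Thus $\sum_k\min\{z_k^2,z_k\}\le2$. It follows that $z_k\le2$ and $\sum z_k^2\le4$. Since $\beta_kf(k)\le\sqrt2z_k$, the claim is proved.

Multiply \eqref{row} by $w_j$ and sum over $j$. By Lemma \ref{matrix}, the terms $\E\eta_{m,1}$ contribute $\lesssim\sum_m2^{-m}\|T\|$. If $r\le n_m$, then $m=m(r)+l$ with $l\ge0$. Therefore
\[
\max_{m,r}\eta_{m,r}\le\sum_l2^{-l}\max_{r\in J}\tau_rh_j(\kappa_{m(r)+l,r}),
\]
where finitely many $l$ suffice. Take $\kappa_r=\kappa_{m(r)+l,r}$ for the $l$ which makes the right-hand side of the lemma largest.
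\end{proof}

We come to the central step. The same sequence $a$ has to satisfy one lower bound and two families of upper bounds.

\begin{theorem}\label{key}
For every $\beta\in\D_n$ there is $a\in\D_n$ such that, for all $\gamma,\delta\in\D$,
\[
\Phi_w(\beta)\lesssim\ip a{wQ\beta},\qquad\ip a\delta\le\Psi(\delta),\qquad\ip a{wQ\gamma}\le\Phi_w(\gamma).
\]
In particular $\Phi_w(\beta)\lesssim\Psi(wQ\beta)$.
\end{theorem}

\begin{proof}
Assume $\|\beta\|_2=1$. The sequence $\|T\|e_1$ has the last two properties by Lemma \ref{matrix}, and $\ip{\|T\|e_1}{wQ\beta}=\|T\|$. So it suffices to find $a\in\D$ with
\begin{equation}\label{goal}
\Phi_w(\beta)\lesssim\|T\|+\ip a{wQ\beta},\quad\ip a\delta\lesssim\Psi(\delta),\quad\ip a{wQ\gamma}\lesssim\Phi_w(\gamma).
\end{equation}
We can then add $\|T\|e_1$, divide by a constant and cut off after $n$ coordinates.

\emph{Step 1: sampling.} Choose $h\in\mathcal H$ with $\Phi_w(\beta)\le2\sum_jw_j\|\beta h_j\|_2$, and take $(\kappa_r)$ from Lemma \ref{sample}. Among the $r\in J$ with $r\le j^4$, let $r_j$ be the first one which maximizes $\tau_rh_j(\kappa_r)$. Put
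\[
u_i=\E\sum_{j:\,r_j\in A_i}w_jh_j(\kappa_{r_j}),\qquad U_m=\sum_{A_i\subset J_m}2^{-i/2}u_i .
\]
For $r>j^4$ we have $\tau_rh_j(\kappa_r)\le j^{-2}\|T\|$, which is summable in $j$. Hence
\[
\Phi_w(\beta)\lesssim\|T\|+\sum_m2^{-m}U_m .
\]
If $\delta=\sum_i\theta_i1_{A_i}$ is finitely supported and nonnegative, then
\begin{equation}\label{test}
\sum_i\theta_iu_i\le\sum_jw_j\,\E\max_{r\in J}\delta_rh_j(\kappa_r),\qquad
\sum_i\frac{\theta_iu_i}{w_{2^i}}\le2\Psi(\delta).
\end{equation}
The first inequality is immediate. For the second, note that $r_j\in A_i$ implies $2^i\le j^4$ and so $w_j\le2w_{2^i}$. Then apply Lemma \ref{matrix} to each realization of the matrix $(h_j(\kappa_r))$.

\emph{Step 2: discarding generations.} Let $m_1<\dots<m_L$ be those $m$ for which $2^{-m/2}U_m$ is positive and exceeds all its earlier values. If there are none, take $a=0$. Summing geometric series gives
\begin{equation}\label{records}
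\sum_m2^{-m}U_m\le4\sum_\ell2^{-m_\ell}U_{m_\ell},\qquad\sum_{\ell'\le\ell}U_{m_{\ell'}}\le4U_{m_\ell}.
\end{equation}
Replace $u_i$ by $0$ unless $A_i$ lies in some $J_{m_\ell}$. This preserves \eqref{test}. Define
\[
\alpha_i=\frac{2^{-i}u_i}{w_{2^i}},\qquad a_k=\max\{\alpha_i:\ 2^{i+1}\ge k\}.
\]
By the definition of the generations,
\[
\sum_\ell2^{-m_\ell}U_{m_\ell}\le2\sum_i2^i\alpha_iw_{2^i}(Q\beta)_{2^i}\le4\ip a{wQ\beta},
\]
because $a_{2^i}\ge\alpha_i$ and $awQ\beta$ is decreasing. This is the first part of \eqref{goal}.

\emph{Step 3: the bound by $\Psi$.} Put $\tilde a=\sum_i\alpha_i1_{A_i}$. Averaging $\delta$ over the blocks does not increase $\Psi(\delta)$. So \eqref{test} gives $\ip{\tilde a}\delta\le2\Psi(\delta)$ for all finitely supported $\delta\ge0$, and the same holds for every rearrangement of $\tilde a$. Counting the entries above a given level shows that $a\le d_2\tilde a^*$. The latter is a sum of two rearrangements of $\tilde a$. Hence $\ip a\delta\le4\Psi(\delta)$.

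\emph{Step 4: the bound by $\Phi_w$.} We have $a=\sum_i\Delta_i1_{[1,2^{i+1}]}$ with $0\le\Delta_i\le\alpha_i$. Lemma \ref{partial} gives
\[
\ip a{wQ\gamma}\lesssim\ip a{w\gamma}+\sum_iu_i(Q\gamma)_{2^{i+1}} .
\]
The first term is at most $4\Psi(w\gamma)\le4\Phi_w(\gamma)$. To treat the second, put $k_\ell=\min J_{m_\ell}$, and let $k_{L+1}=k_{L+2}$ lie beyond $J$ and beyond the support of $\gamma$. Define
\begin{gather*}
I_\ell=[k_\ell,k_{\ell+2}),\qquad\mu_\ell=\|\gamma1_{[k_{\ell+1},k_{\ell+2})}\|_2,\\
\theta_i=2^{-(i+1)/2}\|\gamma1_{[2^{i+1},k_{\ell+2})}\|_2\qquad(A_i\subset J_{m_\ell}),
\end{gather*}
and $\theta_i=0$ for all other $i$. For $A_i\subset J_{m_\ell}$ we have $2^{i+1}\le k_{\ell+1}$, so
\[
\theta_i\ge2^{-(i+1)/2}\mu_\ell,\qquad(Q\gamma)_{2^{i+1}}\le\theta_i+2^{-(i+1)/2}\sum_{\ell'>\ell}\mu_{\ell'} .
\]
By the second inequality in \eqref{records},
\[
\sum_iu_i(Q\gamma)_{2^{i+1}}\le\sum_iu_i\theta_i+\frac4{\sqrt2}\sum_\ell\mu_\ell U_{m_\ell}\le5\sum_iu_i\theta_i .
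\]
Treat even and odd $\ell$ separately. For a fixed parity the intervals $I_\ell$ are disjoint; call their union $I$. Let $\delta=\sum\theta_i1_{A_i}$, the sum being over the blocks in generations $J_{m_\ell}$ of that parity. Choose independent indices $\kappa'_r$, $r\in I$, with the law of $\kappa_{k_\ell}$ on $I_\ell$. On the support of $\delta$ the families $\kappa$ and $\kappa'$ have the same distribution. Moreover $\delta$ satisfies the hypothesis of Lemma \ref{iid}. By \eqref{test} and that lemma, the corresponding part of $\sum u_i\theta_i$ is at most
\[
\sum_jw_j\,\E\max_{r\in I}\delta_rh_j(\kappa'_r)\lesssim\E\sum_jw_j\|(\gamma_rh_j(\kappa'_r))_{r\in I}\|_2\le\Phi_w(\gamma).
\]
This completes the proof of \eqref{goal}.
\end{proof}

\section{Gaussian and Rademacher cotype conditions}

Let $a\in\D$ be supported in $[1,N]$, where $N=2^L-1$, and put $\Delta_i=a_{2^i}-a_{2^{i+1}}$ for $0\le i<L$. For $k\in\mathbb N$ let $k^{(i)}$ be the element of $A_i$ congruent to $k$ modulo $2^i$. Besides the diagonal operator $D_a$ on $\ell_\infty^N$ we consider
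\[
\Sigma_a:\ell_\infty^N\to\ell_\infty,\qquad(\Sigma_af)_k=\sum_{i<L}\Delta_if(k^{(i)}),
\]
which sums along the branches of a binary tree. Finally, let $T_af=(D_af,\Sigma_af)$, with the maximum norm on the target.

\begin{prop}\label{trees}
For every sequence space $X$ and $a\in\D_n$,
\begin{gather*}
\pi^n_{X,1}(D_a)=\|a\|_X,\qquad gc^n_X(D_a)\sim S^n_X(\si a),\\
\pi^n_{X,1}(T_a)\sim\|a\|_X,\qquad\pi^n_{X,2}(T_a)\sim H^n_X(a),\qquad gc^n_X(T_a)\sim H^n_X(\si a).
\end{gather*}
Moreover, the operator $T_a$ satisfies $\Phi_w(\beta)\sim\ip a{wQ\beta}$ for all $\beta\in\D$.
\end{prop}

\begin{proof}
Let $\omega_1(x)\le1$ and $\delta\in\D$. The norm of $D_ax_r$ is attained at some coordinate $j_r$, and the matrix $(|x_r(j)|1_{\{j=j_r\}})$ is doubly substochastic. So $\sum\delta_r\|D_ax_r\|\le\ip a\delta$, with equality for the unit vectors. For any choice of $j_r\in A_i$, the numbers $|x_r(j_r)|$ are at most $1$ and have sum at most $2^i$. Hence
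\[
\sum_r\delta_r\|\Sigma_ax_r\|\le\sum_i\Delta_i\sum_{r\le2^i}\delta_r\le\ip a\delta .
\]
Thus $\Psi(\delta)\sim\ip a\delta$ for $T_a$, and Theorem \ref{key} gives $\Phi_w(\beta)\lesssim\ip a{wQ\beta}$.

For the converse, use $a\le\sum_i\Delta_i1_{[1,2^{i+1})}$ and Lemma \ref{partial}:
\[
\ip a{wQ\beta}\le2\sum_i\Delta_i\sum_{k\le2^i}w_k(Q\beta)_k\lesssim\ip a{w\beta}+\sum_i\Delta_i2^iw_{2^i}(Q\beta)_{2^i}.
\]
The first term is at most $\Psi(w\beta)\le\Phi_w(\beta)$. The matrix of $\Sigma_a$ belongs to $\mathcal H$, and its row $j\in A_i$ is $\Delta_i$ times the indicator of a residue class modulo $2^i$. By part 2 of Lemma \ref{partial}, the second term is also $\lesssim\Phi_w(\beta)$. The assertions on $T_a$ now follow from Lemma \ref{matrix}.

It remains to compute $gc^n_X(D_a)$. The matrices $h_t(k)=a_t1_{G_t}(k)$, with disjoint $G_t$, give the lower bound. For the upper bound let $\E\|\sum g_kx_k\|\le1$. Let $G_t$ be the set of $k$ for which $\|D_ax_k\|$ is first attained at $t$, and put $\rho_t=(\sum_{k\in G_t}x_k(t)^2)^{1/2}$. Multiply both the coordinate $t$ and the variables $g_k$, $k\in G_t$, by a random sign $\vare_t$. Averaging over these signs shows that
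\[
\E\max_t\Big|\sum_{k\in G_t}g_kx_k(t)\Big|\le1 .
\]
Hence $\rho^*\lesssim\si$. For $\beta\in\B^n_X$, the Cauchy--Schwarz and rearrangement inequalities give
\[
\sum_k\beta_k\|D_ax_k\|\le\sum_ta_t\rho_t\|\beta1_{G_t}\|_2\lesssim S^n_X(\si a).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{const}]
All lower bounds follow from Proposition \ref{trees} and \eqref{bern}. Use $D_a$ for (b) and $T_a$ for the others.

Given $T$, choose $\beta\in\B^n_X$ with $gc^n_X(T)\lesssim\Phi_\si(\beta)$, and take $a$ from Theorem \ref{key}. By Lemma \ref{matrix},
\[
gc^n_X(T)\lesssim H^n_X(\si a),\qquad\|a\|_Z\le\pi^n_{Z,1}(T),\qquad H^n_Z(\si a)\lesssim gc^n_Z(T).
\]
Both $\pi^n_{Z,1}(T)$ and $gc^n_Z(T)$ are $\lesssim rc^n_Z(T)$, so we obtain (a) and (c). Part (d) follows from (c) and \eqref{bern}. The same argument with $w=\mathbf 1$ proves (e).

For (b), let $a_k=\|Tx_k\|$, $k\le n$, be decreasing. Given $\beta\in\B^n_Z$ and disjoint sets $G_t\subset[1,n]$, $t\le n$, put
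\[
x'_k=\frac{\beta_k\si_t}{\|\beta1_{G_t}\|_2}\,x_t\qquad(k\in G_t),
\]
omitting sets on which $\beta$ vanishes. The sum $\sum g_kx_k'$ is distributed like a subsum of $\sum\si_tg_tx_t$. Also $\sum\beta_k\|Tx'_k\|=\sum\si_ta_t\|\beta1_{G_t}\|_2$. So \eqref{contr} gives
\[
S^n_Z(\si a)\lesssim gc^n_Z(T)\,\E\Big\|\sum\vare_kx_k\Big\|,
\]
which implies the upper bound in (b).
\end{proof}

The necessity part of Theorem \ref{main} requires one more observation.

\begin{lemma}\label{transfer}
Let $n\le\infty$. If $\|c\|_Z\le MS^n_X(\si c)$ for all $c\in\D_n$, then $H^n_Z(a)\lesssim MH^n_X(\si a)$ for all $a\in\D_n$.
\end{lemma}

\begin{proof}
Let $\omega_2(x)\le1$, and suppose that $c=(\|T_ax_k\|)_k$ belongs to $\D_n$. For $\beta\in\B^n_X$ and disjoint sets $G_t$, let $\beta'$ be the decreasing rearrangement of $(\|\beta1_{G_t}\|_2)_t$. At most $k-1$ of the sets meet $[1,k)$, so $Q\beta'\le Q\beta$. Since $\si$ decreases, $Q(\si\beta')\le\si Q\beta'$. Proposition \ref{trees} yields
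\[
\sum_t\si_tc_t\|\beta1_{G_t}\|_2\le\ip c{\si\beta'}\le\Phi_{\mathbf 1}(\si\beta')\lesssim\ip a{Q(\si\beta')}\le H^n_X(\si a).
\]
Thus $\|c\|_Z\lesssim MH^n_X(\si a)$. Taking the supremum over $x$ bounds $\pi^n_{Z,2}(T_a)\sim H^n_Z(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{3 implies 1 and 2.} Applying \eqref{contr} to families with $\|Tx_k\|$ decreasing gives $rc^n_Y\lesssim gc^n_X$. By Proposition \ref{boyd} and \eqref{weights},
\[
H_X(\si a)\le\sum_l2^{-l/2}\si_{2^l}^{-1}\|d_{2^l}a\|_Y\le M\|a\|_Y ,
\]
because $p_Y>2$. Theorem \ref{const}(c) gives $gc^n_X\lesssim M\pi^n_{Y,1}\le Mrc^n_Y$. In particular, operators of rank one have both cotype properties.

\emph{1 or 2 implies 3.} Put $\lambda_n=\sup_{\beta\in\B^n_Z}\|\beta\|_2$, the norm of the inclusion $\ell_2^n\to Z$. Under 2 we have $\lambda_\infty<\infty$, as is seen by testing a nonzero operator on multiples of one vector. Also, under 2 the norms $gc_X$ and $rc_Z$ are uniformly equivalent for operators on the spaces $\ell_\infty^N$. Otherwise there would be such operators $T_j$ for which one fixed norm is at most $2^{-j}$ and the other is at least $j$. Their direct sum, defined on $\ell_\infty$, would contradict 2.

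In the following, $n$ is any integer under 1, and $n=\infty$ under 2. Testing the equivalence on $D_a$ and $T_a$ gives
\begin{equation}\label{AB}
\|a\|_Z\le MS^n_X(\si a),\qquad H^n_X(\si a)\le M\big(\|a\|_Z+H^n_Z(\si a)\big)\qquad(a\in\D_n).
\end{equation}
By Lemma \ref{transfer}, $H^n_Z(a)\le M_1(\|a\|_Z+H^n_Z(\si a))$. For every $m$,
\[
H^n_Z(\si a)\le\si_mH^n_Z(a)+2\sqrt m\,a_1\lambda_n ,
\]
and these quantities are finite. Choosing $m$ with $M_1\si_m\le1/2$, we obtain
\begin{equation}\label{absorb}
H^n_Z(a)\le M_2\big(\|a\|_Z+a_1\lambda_n\big).
\end{equation}

We next show that $\lambda_n$ is bounded under 1 as well. Fix $s$ with $\sum_{k\le s}1/k\ge2M_2$, let $n\ge s$, and take $a=(k^{-1/2})_{k\le s}$. The entries of any $\beta\in\B^n_Z$ are at most $1$, so $H^n_Z(a)\ge2M_2(\lambda_n-\sqrt s)$. Since $\|a\|_Z\le2\sqrt s$, inequality \eqref{absorb} gives $\lambda_n\le4\sqrt s$.

In both cases, therefore, \eqref{AB} holds with $n=\infty$, and $H_Z(a)\le M_3\|a\|_Z$. Proposition \ref{boyd} gives $p_Z>2$.

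It remains to identify $Z$. We have
\[
\|a\|_Y\le S_X(\si a)\sim gc_X(D_a)\le gc_X(T_a)\sim H_X(\si a).
\]
Together with \eqref{AB} this shows that
\[
\|a\|_Y\le M_4\|a\|_Z,\qquad M_4^{-1}\|a\|_Z\le H_X(\si a)\le M_4\|a\|_Z .
\]
Cutting $[k,\infty)$ at $mk$ gives $(Q\beta)_k\le\sqrt m\,\beta_k+\sqrt m\,(Q\beta)_{mk}$. By \eqref{dil} and \eqref{weights},
\[
H_X(\si a)\le\sqrt m\,\|a\|_Y+\frac{H_X(\si d_ma)}{\si_m\sqrt m}\le\sqrt m\,\|a\|_Y+\frac{M_4\|d_m\|_{Z\to Z}}{\si_m\sqrt m}\,\|a\|_Z .
\]
Since $p_Z>2$, the last coefficient tends to zero. For large $m$ we conclude that $\|a\|_Z\le2M_4\sqrt m\,\|a\|_Y$. By maximality, $Z=Y$.
\end{proof}

Parts (d) and (e) of Theorem \ref{const}, with $Z=X$, and Proposition \ref{boyd} give the exact range of Maurey's theorem.

\begin{cor}\label{maurey}
Let $X$ be a sequence space. For operators on $C(K)$, and uniformly in $n$:
\begin{enumerate}
\item $\pi^n_{X,2}$ and $\pi^n_{X,1}$ are equivalent if and only if $p_X>2$.
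\item $rc^n_X$ and $\pi^n_{X,1}$ are equivalent if and only if $\|\si Q\beta\|_{X^+}\le M\|\beta\|_{X^+}$ on $\D$ for some $M$.
\end{enumerate}
\end{cor}

\begin{rem}
i) If $X$ is $q$-convex, then $p_X\ge q$. Moreover $p_Y\ge p_X$, because $\si d_ma\le d_m(\si a)$. So Theorem \ref{junge} is contained in Theorem \ref{main} and Corollary \ref{maurey}. The Lorentz spaces $X=\ell_{q,r}$ with $1\le r\le2<q$ have $p_X=q$ and are not covered by Theorem \ref{junge}.

ii) For $X=\ell_2$ we have $\|d_me_1\|_Y\sim\si_m\sqrt m$, so $p_Y=2$. This justifies the statements on cotype $2$ in the introduction.

iii) The two conditions in Corollary \ref{maurey} differ. For the space $Y$ in ii), the usual duality of Lorentz spaces gives $\|\beta\|_{Y^+}\sim\|\beta/\si\|_2$ on $\D$. Furthermore $\|Q\beta\|_2^2=\sum_j\beta_j^2\sum_{k\le j}1/k\le\|\beta/\si\|_2^2$. So $Y$ satisfies the second condition but not the first.
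\end{rem}

Finally we evaluate the constants in the classical case. For $q=2$, the second formula below is the $n$-vector form of the known $\sqrt{\log\log N}$ estimate \cite{MS1,MST,TA4}.

\begin{cor}\label{lq}
Let $2\le q<\infty$, $X=\ell_q$ and $\Lambda=\min\{1+\log n,\ q/(q-2)\}$. With absolute constants,
\[
\sup_T\frac{gc^n_q(T)}{rc^n_Y(T)}\sim\sqrt\Lambda,\qquad
\sup_T\frac{rc^n_q(T)}{\pi^n_{q,1}(T)}\sim\sqrt{1+\log\Lambda}.
\]
\end{cor}

\begin{proof}
Let $p=q/(q-1)$ and $\epsilon=1-p/2$. Then $\epsilon\Lambda\le1$, $\Lambda^\epsilon\le e$ and $1/p\le1/2+\epsilon$. For $\beta\in\D_n$ the expression $\|wQ\beta\|_p^p$ is a sublinear function of $(\beta_k^p)_k$. Its maximum on $\B^n_X$ is therefore attained at some $\beta=s^{-1/p}1_{[1,s]}$, $s\le n$. It is at most
\[
s^{-\epsilon}\sum_{k\le s}w_k^p\,k^{\epsilon-1}.
\]
For $w=\mathbf 1$ this is at most $\min\{1+\log n,1/\epsilon\}\le2\Lambda$. For $w=\si$ we have $w_k^p=(1+\log k)^{\epsilon-1}$. The terms with $1+\log k\le\Lambda$ contribute at most $e(1+\log\Lambda)$, and the others at most $(e/\Lambda)\,2\Lambda$. Hence, on $\B^n_X$,
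\[
\|Q\beta\|_p\lesssim\sqrt\Lambda,\qquad\|\si Q\beta\|_p\lesssim\sqrt{1+\log\Lambda}.
\]
By H\"older's inequality, $H^n_X(\si a)\lesssim\sqrt\Lambda\,\|a\|_Y$ and $H^n_X(\si a)\lesssim\sqrt{1+\log\Lambda}\,\|a\|_q$. Theorem \ref{const} gives both upper bounds.

Both ratios are always $\gtrsim1$, so for the lower bounds we may assume that $\Lambda$ is large. Put $m=\lfloor e^{\Lambda-1}\rfloor\le n$ and $\beta=m^{-1/p}1_{[1,m]}$. Since $m^\epsilon\le e$, we have $(Q\beta)_k\gtrsim k^{-1/2}$ for $k\le m/2$. Thus
\[
\|\si Q\beta\|_p\ge\|\si Q\beta\|_2\gtrsim\sqrt{\log\Lambda},
\]
and Theorem \ref{const}(d) gives the second formula.

For the first, take $a_k=(k+\sqrt m)^{-1/2}$ for $k\le m$ and $a_k=0$ otherwise. Then $\|a\|_Y\le\|\si a\|_2\lesssim1$, while
\[
H^n_X(\si a)\ge\ip{\si a}{Q\beta}\gtrsim\sum_{\sqrt m\le k\le m/2}\frac{\si_k}k\sim\sqrt\Lambda .
\]
Lemma \ref{transfer} applies with $Z=Y$ and $M=1$. Since $\B^n_X$ lies in the Euclidean unit ball, it gives
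\[
H^n_Y(\si a)\lesssim H^n_X(\si^2a)\le\sum_{k\le m}\si_k^2a_kk^{-1/2}\lesssim1 .
\]
Theorem \ref{const}(a) completes the proof.
\end{proof}

\noindent 2020 Mathematics Subject Classification: 47B10, 46B07, 46B09, 46B45.

\end{document}
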